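\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal smoothness of the stable foliation for Lorenz attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stable foliation for the classical Lorenz attractor is $C^{q_*}$, where $q_*=1.7045\ldots$ is a ratio determined by the eigenvalues at the origin. The stable foliation for the Poincar\'e map is $C^{q_*+1}$, and so is better than $C^2$. The previous exponent was $1.278$ in both cases. The corresponding statements hold for all nearby vector fields, and for an open and dense set of these neither exponent can be raised. We also treat all other parameter values in the Lorenz equations. The proofs rest on a regularity theorem for sectional hyperbolic attractors, in any dimension, that allows equality in the bunching condition.
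\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the precise degree of smoothness of the stable foliation for sectional hyperbolic flows. The main example is the Lorenz system~\cite{Lorenz}
\begin{equation}\label{eq:lorenz}
\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz .
\end{equation}
At the classical parameters $\sigma=10$, $b=\frac83$, $r=28$, it has a singular hyperbolic attractor containing the origin~\cite{MPP,Tucker}. Let $\lambda_1<\lambda_2<0<\lambda_3$ be the eigenvalues at the origin, and set
\[
q_*=\frac{\lambda_2-\lambda_1}{\lambda_3}=\frac{379+5\sqrt{1201}}{324}=1.7045\ldots
\]
We prove that the stable foliation for the flow is $C^{q_*}$, endpoint included, and that the stable foliation for the Poincar\'e map is $C^{q_*+1}$. In particular, the one-dimensional Lorenz map is $C^{2.704}$ on each branch. With the eigenvalue ratio adjusted, the same holds for every smooth vector field that is $C^1$-close to the classical one (Corollary~\ref{cor:classical}). There is a corresponding result at every value of $(\sigma,b,r)$ that has such an attractor (Theorem~\ref{thm:lorenz}). Both exponents are optimal for an open and dense set of vector fields near the classical one (Theorem~\ref{thm:sharp}), so no larger exponent holds robustly.

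Ara\'ujo and Melbourne~\cite{AM17} constructed the stable foliation in a full neighborhood of a partially hyperbolic attractor. Building on~\cite{AMV}, they showed that it is $C^{1.278}$ for the classical Lorenz attractor, both for the flow and for the Poincar\'e map. We are not aware of a later improvement. The number $q_*$ appears in their proof as the limit of what strict bunching at the origin allows. For Poincar\'e maps, $C^{1+\eps}$ holonomies are obtained without bunching in~\cite{AM19}. The $C^1$ and $C^k$ foliations in~\cite{SS,SV} require inequalities on the return map which, to our knowledge, have not been verified for~\eqref{eq:lorenz}. For Anosov systems, sharp bunching conditions and their generic optimality go back to Hasselblatt~\cite{Hasselblatt}; see also~\cite{HW}.

Our first ingredient is a bound on the Lyapunov exponents of~\eqref{eq:lorenz}, obtained by time averaging, which replaces the pointwise bound on the Jacobian used in~\cite{AM17}. At the classical parameters such a bound is known from the work of Leonov and coauthors~\cite{LKKK} (see also~\cite{OG}). Inserting it in the argument of~\cite{AM17} would give every exponent $q<q_*$. The remaining statements need more. At $q=q_*$, the quantity in the bunching condition does not decay, and each passage near the origin may cost a constant factor. We show that these factors do not accumulate, and that boundedness is enough when $q$ is not an integer. The extra derivative for the Poincar\'e map comes from showing that the Jacobian of the stable holonomy is as smooth as the stable bundle. This is a higher order version of an idea in~\cite{AM19}.

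One point is left open. The open and dense set in Theorem~\ref{thm:sharp} is defined by the nonvanishing of a single coefficient $\kappa$, and we do not prove that $\kappa\neq0$ for the unperturbed classical equations. We do show that there are arbitrarily small perturbations, vanishing near the origin, for which the exponents are exactly $q_*$ and $q_*+1$.

Section~\ref{sec:SH} contains the definitions and the results that we take from~\cite{AM17}. Section~\ref{sec:critical} deals with the stable bundle at the critical exponent, and Section~\ref{sec:weak} with the weak stable foliation. These results are applied to the Lorenz equations in Section~\ref{sec:lorenz}. Optimality is proved in Section~\ref{sec:sharp}.

\section{Sectional hyperbolic attractors}\label{sec:SH}

In this section, we fix the setting and notation. Let $G$ be a $C^\infty$ vector field on an open subset of $\R^d$, with flow $X_t$. A \emph{trapping region} is a compact domain $U$ with smooth boundary along which $G$ points strictly inwards. The set $\Lambda=\bigcap_{t\ge0}X_t(U)$ is then an \emph{attracting set}, and every neighborhood of $\Lambda$ contains a trapping region for $\Lambda$. An \emph{attractor} is a transitive attracting set; transitivity is not needed below. The letters $C$ and $\eps$ denote positive constants that may change from line to line.

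\begin{definition}
The set $\Lambda$ is \emph{partially hyperbolic} if there is a continuous invariant splitting $T_\Lambda\R^d=E^s\oplus E^{cu}$, with dimensions $d_s\ge1$ and $d_{cu}\ge2$, such that
\[
\|DX_t|E^s_x\|\le Ce^{-\eps t},\qquad
\|DX_t|E^s_x\|\,\|DX_{-t}|E^{cu}_{X_tx}\|\le Ce^{-\eps t}
\]
for all $x\in\Lambda$, $t\ge0$. It is \emph{sectional hyperbolic} if, in addition, its equilibria are hyperbolic and $|\det (DX_t|P)|\ge C^{-1}e^{\eps t}$ for all two-dimensional subspaces $P\subset E^{cu}_x$. When $d=3$ we also say \emph{singular hyperbolic}.
\end{definition}

Let $q=k+\theta$ with $k$ an integer and $0<\theta<1$. A map is $C^q$ if it is $C^k$ and its $k$th derivative is locally $\theta$-H\"older. A foliation is $C^q$ if it has $C^q$ foliation charts. For $q>1$, the class $C^q$ is closed under composition, inversion of diffeomorphisms, and passage from a vector field to its flow.

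The next result is~\cite[Proposition~3.2, Theorems~4.2 and~4.12]{AM17}; see~\cite[Section~2]{AM19} for the formulation of part~(a) for attracting sets.

\begin{theorem}\label{thm:AM}
Let $\Lambda$ be a partially hyperbolic attracting set.

\noindent{\rm(a)} The bundle $E^s$ extends to a continuous, invariant, uniformly contracted bundle over an open positively invariant neighborhood $U_0$ of $\Lambda$. It is tangent to an invariant topological foliation of $U_0$ with smooth leaves, called the stable foliation.

\noindent{\rm(b)} Let $q>0$ and suppose that for some $t>0$,
\[
\|DX_t|E^s_x\|\,\|DX_{-t}|E^{cu}_{X_tx}\|\,\|DX_t|E^{cu}_x\|^q<1
\quad\text{for all $x\in\Lambda$}.
\]
Then $E^s$ is $C^q$ near $\Lambda$. In particular, $E^s$ is always H\"older.
\end{theorem}

We take $U_0$ inside the basin of $\Lambda$, and $U\subset U_0$. By invariance, any regularity of $E^s$ near $\Lambda$ holds throughout $U_0$.

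Since $E^{cu}$ need not extend invariantly, we use the quotients $N_x=\R^d/E^s_x$, with the quotient norm. For $x\in U$ and $t\ge0$, the derivative $DX_t(x)$ induces maps
\[
S_t(x):E^s_x\to E^s_{X_tx},\qquad B_t(x):N_x\to N_{X_tx}.
\]
Over $\Lambda$, the cocycle $B_t$ is continuously conjugate to $DX_t|E^{cu}$. Define
\[
\Delta_t(x)=\|S_t(x)\|\,\|B_t(x)^{-1}\|.
\]

\begin{lemma}\label{lem:decay}
Let $a_t(x)>0$ be continuous in $(t,x)\in[0,\infty)\times U$, and suppose that $a_{s+t}(x)\le a_s(x)a_t(X_sx)$. If $\lim_{t\to\infty}t^{-1}\log a_t<0$ almost everywhere for each ergodic invariant probability measure on $\Lambda$, then $a_t\le Ce^{-\eps t}$ on $U$.
\end{lemma}

\begin{proof}
By~\cite[Proposition~3.4]{Arbieto}, the conclusion holds on $\Lambda$. Hence there is $T>0$ such that $a_T\le\frac12$ on a neighborhood of $\Lambda$. This neighborhood contains $X_t(U)$ for all large $t$, and submultiplicativity gives the result.
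\end{proof}

It follows that $\|S_t\|$ and $\Delta_t$ are bounded by $Ce^{-\eps t}$ on $U$. In the sectional hyperbolic case, so is $\|\wedge^2B_t^{-1}\|$.

\section{The stable bundle at the critical exponent}\label{sec:critical}

In Subsection~\ref{sec:equality}, we weaken the hypothesis of Theorem~\ref{thm:AM}(b) from decay to boundedness. In Subsection~\ref{sec:admissible}, we verify boundedness for sectional hyperbolic attracting sets from conditions on Lyapunov exponents and eigenvalues. We write $f=X_1$.

\subsection{Bunching with equality}\label{sec:equality}

\begin{theorem}\label{thm:endpoint}
Let $\Lambda$ be a partially hyperbolic attracting set, and suppose that $q>0$ is not an integer. If
\begin{equation}\label{eq:bounded}
\sup_{t\ge0}\,\sup_{x\in U}\,\Delta_t(x)\|DX_t(x)\|^q<\infty,
\end{equation}
then $E^s$ is $C^q$.
\end{theorem}

We first write the invariance of $E^s$ as an equation. Let $\cG$ be the manifold of orthogonal projection matrices of rank $d_s$, and let $\Pi(x)\in\cG$ be the projection onto $E^s_x$. For $P\in\cG$, let $\Phi(x,P)$ be the orthogonal projection onto $Df(x)^{-1}(\operatorname{range}P)$. Extend $\Phi$ smoothly to all matrices $P$, so that near $\cG$ it factors through the nearest point retraction onto $\cG$. Then
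\begin{equation}\label{eq:inv}
\Pi(x)=\Phi(x,\Pi(fx)).
\end{equation}
Set $M(x)=\partial_2\Phi(x,\Pi(fx))$. For any operator-valued function $A$, write $A_n(x)=A(x)A(fx)\cdots A(f^{n-1}x)$. The map $M(x)$ annihilates vectors normal to $\cG$. Under the identification $T_{\Pi(x)}\cG=\operatorname{Hom}(E^s_x,N_x)$, the product $M_n(x)$ acts on tangent vectors by $\ell\mapsto B_n(x)^{-1}\ell\,S_n(x)$. Therefore
\begin{equation}\label{eq:M}
\|M_n(x)\|\le C\Delta_n(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Write $q=k+\theta$ with $0<\theta<1$, and define $L_n(x)=\Delta_n(x)^{-1/q}$. Then $L_0=1$ and
\begin{equation}\label{eq:L}
\|Df^n(x)\|\le CL_n(x),\quad L_{j+n}(x)\ge L_j(x)L_n(f^jx),\quad L_n(x)\ge C^{-1}e^{\eps n}.
\end{equation}
If $0<q'<q$, then $\Delta_t\|DX_t\|^{q'}\le C\Delta_t^{1-q'/q}\to0$ uniformly. By Theorem~\ref{thm:AM}(b), $\Pi$ is $C^{q'}$ on $U_0$ for every such $q'$. It remains to show that $\psi=D^k\Pi$ is $\theta$-H\"older on $U$.

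We claim that there are $\gamma\in(\theta,1]$ and an operator-valued function $A$ such that, for $x,y\in U$,
\begin{align}
\psi(x)-\psi(y)&=A(x)\{\psi(fx)-\psi(fy)\}+O(|x-y|^\gamma),\label{eq:diff}\\
\|A_n(x)\|&\le CL_n(x)^{-\theta}.\label{eq:An}
\end{align}
If $k\ge1$, differentiate~\eqref{eq:inv} $k$ times. This gives $\psi(x)=A(x)\psi(fx)+g(x)$, where
\[
A(x)\phi=M(x)\,\phi(Df(x)\,\cdot\,,\dots,Df(x)\,\cdot\,)
\]
and $g$ is a smooth function of $x$ and of $D^i\Pi(fx)$, $i<k$. Both $A$ and $g$ are $C^1$, so~\eqref{eq:diff} holds with $\gamma=1$. If $k=0$, take $A=M$ and choose $q'\in(\theta/2,\theta)$. Taylor's formula in~\eqref{eq:inv} has error $O(|x-y|+|\Pi(fx)-\Pi(fy)|^2)$, so~\eqref{eq:diff} holds with $\gamma=\min\{1,2q'\}$. In both cases, \eqref{eq:M} and~\eqref{eq:L} give $\|A_n\|\le C\Delta_n\|Df^n\|^k\le CL_n^{k-q}$. This proves the claim.

Let $\delta>0$ be small, and let $x,y\in U$ with $h=|x-y|\in(0,\delta)$. Write $L_j=L_j(x)$, and let $n\ge1$ be least such that $L_nh\ge\delta$. By~\eqref{eq:L},
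\begin{equation}\label{eq:geom}
L_jh\le C\delta e^{-\eps(n-j)}\quad\text{for $0\le j<n$},
\end{equation}
where $C$ is independent of $\delta$. The vectors $w_j=f^jy-f^jx$ satisfy $w_{j+1}=Df(f^jx)w_j+O(|w_j|^2)$. For $i<j$ we have
\[
\|Df^{j-i-1}(f^{i+1}x)\|\le CL_j/L_{i+1}\le CL_j/L_i.
\]
Hence there is a constant $C_1\ge1$ such that
\[
|w_j|\le C_1L_jh+C_1\sum_{i<j}\frac{L_j}{L_i}|w_i|^2 .
\]
By~\eqref{eq:geom}, we can fix $\delta$, independently of $x$ and $y$, so that $4C_1^2\sum_{i<n}L_ih\le1$. Induction on $j$ then gives $|w_j|\le2C_1L_jh$ for $j\le n$.

Iterating~\eqref{eq:diff} $n$ times and using~\eqref{eq:An}, we obtain
\begin{align*}
|\psi(x)-\psi(y)|&\le CL_n^{-\theta}+C\sum_{j<n}L_j^{-\theta}(L_jh)^\gamma\\
&\le C(h/\delta)^\theta+Ch^\theta\sum_{j<n}(L_jh)^{\gamma-\theta}.
\end{align*}
The last sum is bounded, by~\eqref{eq:geom} and because $\gamma>\theta$.
\end{proof}

\subsection{Admissible exponents}\label{sec:admissible}

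For an ergodic invariant probability measure $m$, let $\chi_1(m)\le\dots\le\chi_d(m)$ be the Lyapunov exponents. At an equilibrium $p$, order the eigenvalues of $DG(p)$ so that $\Re\lambda_1\le\dots\le\Re\lambda_d$. By domination, the first $d_s$ entries of each list belong to $E^s$.

\begin{definition}\label{def:adm}
An exponent $q>0$ is \emph{admissible} for $\Lambda$ if
\begin{itemize}
\item[(a)] $\chi_{d_s}(m)+q\chi_d(m)<0$ for every ergodic invariant probability measure $m$ on $\Lambda$;
\item[(b)] $\Re(\lambda_{d_s}-\lambda_{d_s+1}+q\lambda_d)\le0$ at every equilibrium $p\in\Lambda$, and $DG(p)$ is diagonalizable over $\mathbb C$ if equality holds.
\end{itemize}
\end{definition}

Condition~(a) and Lemma~\ref{lem:decay} imply that
\begin{equation}\label{eq:K}
K_t(x):=\|S_t(x)\|\,\|DX_t(x)\|^q\le Ce^{-\eps t}\quad\text{on $U$}.
\end{equation}

\begin{proposition}\label{prop:bounded}
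Let $\Lambda$ be a sectional hyperbolic attracting set. If $q$ is admissible, then~\eqref{eq:bounded} holds.
\end{proposition}

\begin{proof}
The function $\Theta_t=\Delta_t\|DX_t\|^q=K_t\|B_t^{-1}\|$ is submultiplicative. So it suffices to bound it at integer times, and we are free to shrink $U$.

\smallskip\noindent\emph{Step 1: a single passage near an equilibrium.}
Let $V=\bigcup_pV_p$ be a union of small open balls around the finitely many equilibria in $\Lambda$, with $f(V_p)\cap V_{p'}=\emptyset$ for $p\ne p'$. We show that
\begin{equation}\label{eq:passage}
\Theta_n(x)\le C\quad\text{whenever $f^jx\in V$ for $0<j<n$.}
\end{equation}
Discarding the first and last iterates, we may suppose that $x_j=f^jx\in V_p$ for $0\le j\le n$. Since $p$ is hyperbolic, $|x_j-p|\le C(e^{-\eps j}+e^{-\eps(n-j)})$.

The numbers $\|Df^n(x)\|$, $\|S_n(x)\|$ and $\|B_n(x)^{-1}\|$ are the norms of the products, in the appropriate order, of the matrices
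\[
Df(x_j),\qquad Df(x_j)\Pi(x_j),\qquad (I-\Pi(x_j))Df(x_j)^{-1}.
\]
As $\Pi$ is H\"older, each of these three sequences $Q_j$ satisfies $\sum_j\|Q_j-Q\|\le C$, where $Q$ is the corresponding matrix at $p$. If $\|Q^n\|\le Ce^{an}$ for all $n$, then $Q$ has norm at most $e^a$ with respect to the equivalent norm $\sup_{n\ge0}e^{-an}|Q^nv|$. It follows that the product of the $Q_j$ is also $O(e^{an})$.

If $DG(p)$ is diagonalizable, we can take $a=\Re\lambda_d$, $\Re\lambda_{d_s}$ and $-\Re\lambda_{d_s+1}$ respectively. Otherwise, we can take numbers arbitrarily close to these. In both cases~\eqref{eq:passage} follows from Definition~\ref{def:adm}(b).

\smallskip\noindent\emph{Step 2: many passages.}
Let $\bar G(x)$ be the class of $G(x)$ in $N_x$, so that $B_t\bar G=\bar G\circ X_t$. If $x\in\Lambda$ and $0\ne G(x)\in E^s_x$, then $|G(X_{-t}x)|\to\infty$, which is impossible. Hence $\bar G\neq0$ on $\Lambda\setminus V$. Shrink $U$ so that $C^{-1}\le|\bar G|\le C$ on $U\setminus V$.

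By~\eqref{eq:passage} and submultiplicativity, it suffices to bound $\Theta_n(x)$ when $x\notin V$ and $f^nx\notin V$. Let $0=t_0<t_1<\dots<t_l=n$ be the integer times at which the orbit lies outside $V$. Put
\[
y_j=f^{t_j}x,\qquad \beta_j=\|B_{t_j-t_{j-1}}(y_{j-1})^{-1}\|.
\]
Take a unit vector $v_l\in N_{y_l}$ and let $v_j\in N_{y_j}$ be its preimages. Write $v_j=a_j\bar G(y_j)+\nu_j$ with $\nu_j\perp\bar G(y_j)$. Sectional expansion gives
\[
|\nu_j|\,|\bar G(y_j)|=|v_j\wedge\bar G(y_j)|\le C|v_l\wedge\bar G(y_l)|\le C,
\]
so $|\nu_j|\le C$. Since
\[
v_{j-1}=a_j\bar G(y_{j-1})+B_{t_j-t_{j-1}}(y_{j-1})^{-1}\nu_j,
\]
we have $|a_{j-1}-a_j|\le C\beta_j$. Also $|a_l|\le C$. Therefore
\begin{equation}\label{eq:sum}
\|B_n(x)^{-1}\|\le C\Bigl(1+\sum_{j=1}^l\beta_j\Bigr).
\end{equation}
Thus the passages contribute a sum, rather than a product. By~\eqref{eq:K} and~\eqref{eq:passage},
\[
K_n(x)\beta_j\le K_{t_{j-1}}(x)\,\Theta_{t_j-t_{j-1}}(y_{j-1})\,K_{n-t_j}(y_j)\le Ce^{-\eps(l-1)},
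\]
because $t_{j-1}+n-t_j\ge l-1$. Multiplying~\eqref{eq:sum} by $K_n(x)$, we obtain $\Theta_n(x)\le C(1+le^{-\eps(l-1)})\le C$.
\end{proof}

\begin{theorem}\label{thm:strong}
Let $\Lambda$ be a sectional hyperbolic attracting set, and let $q$ be admissible and not an integer. Then $E^s$ is $C^q$. If $q>1$, then the stable foliation is $C^q$.
\end{theorem}

\begin{proof}
The first statement combines Theorem~\ref{thm:endpoint} and Proposition~\ref{prop:bounded}. For the second, choose $C^q$ vector fields $V_1,\dots,V_{d_s}$ that span $E^s$ near a given point. Their flows $\phi^i_t$ are $C^q$ and preserve each leaf. If $\Gamma$ is a smooth disk of dimension $d_{cu}$ transverse to $E^s$ at the point, then
\begin{equation}\label{eq:chart}
\Psi(z,t_1,\dots,t_{d_s})=\phi^1_{t_1}\circ\dots\circ\phi^{d_s}_{t_{d_s}}(z),\qquad z\in\Gamma,
\end{equation}
is a $C^q$ foliation chart.
\end{proof}

\section{The weak stable foliation}\label{sec:weak}

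In this section, we assume that $d_{cu}=2$. On the open set where $G\notin E^s$, the flow saturates of the stable leaves form the \emph{weak stable foliation}. It has codimension one and is tangent to $E^s\oplus\R G$. We show that it is one derivative smoother than the stable foliation.

\begin{theorem}\label{thm:weak}
Let $\Lambda$ be a sectional hyperbolic attracting set with $d_{cu}=2$, and let $q>1$ be admissible and not an integer. Near each point of $\operatorname{int}U$ where $G\notin E^s$, there is a $C^{q+1}$ real-valued submersion $H$ with $\ker DH=E^s\oplus\R G$. Hence the weak stable foliation is $C^{q+1}$.
\end{theorem}

We use the following linear case of the $C^r$ section theorem~\cite[Theorem~3.5]{HPS}.

\begin{lemma}\label{lem:linear}
Let $q>1$ be a non-integer. Suppose that $\psi$ is bounded on $U$ and $\psi=A\cdot(\psi\circ f)+g$, where $A$ and $g$ are $C^q$ and $\|A_n\|(1+\|Df^n\|^q)\le Ce^{-\eps n}$. Then $\psi$ is $C^q$.
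\end{lemma}

\begin{proof}
Let $\cL\phi=A\cdot(\phi\circ f)$ and $k=[q]$. By the product and chain rules,
\[
\|\cL^n\phi\|_{C^q}\le Ce^{-\eps n}\|\phi\|_{C^q}+C_n\|\phi\|_{C^k},
\]
with $C$ independent of $n$. Here we use $|f^nx-f^ny|\le2\|Df^n(x)\||x-y|$ when $|x-y|$ is less than some $\delta_n>0$; the remaining pairs $x,y$ contribute only to the second term. By interpolation, there is an $n$ for which $\|\cL^n\phi\|_{C^q}\le\frac12\|\phi\|_{C^q}+C\|\phi\|_{C^0}$. Since $\|\cL^jg\|_{C^0}$ decays exponentially, so does $\|\cL^jg\|_{C^q}$. Hence $\psi=\sum_{j\ge0}\cL^jg$ converges in $C^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Theorem~\ref{thm:strong}, $\Pi$ is $C^q$.

\smallskip\noindent\emph{Step 1: the leafwise derivative $\Xi(x)=D\Pi(x)\circ\Pi(x)$ is $C^q$.}
Differentiate~\eqref{eq:inv} and use $Df(x)\Pi(x)=\Pi(fx)Df(x)\Pi(x)$ to get
\[
\Xi(x)=M(x)\circ\Xi(fx)\circ Df(x)\Pi(x)+\partial_1\Phi(x,\Pi(fx))\circ\Pi(x).
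\]
This is a linear equation for $\Xi$ with $C^q$ coefficients, and $\|A_n\|\le C\Delta_n\|S_n\|$. By~\eqref{eq:K}, Lemma~\ref{lem:linear} applies.

\smallskip\noindent\emph{Step 2: the leafwise variation of transverse area is $C^q$.}
Let $\omega$ be the $2$-form with kernel $E^s_x$ that induces the Euclidean area on $N_x$. It is $C^q$, and is defined locally up to sign. Since $E^s$ is involutive, for each $v\in E^s_x$ the $2$-form $i_vd\omega$ has $E^s_x$ in its kernel. Hence
\[
i_vd\omega=\zeta_x(v)\,\omega,\qquad v\in E^s_x,
\]
for a linear functional $\zeta_x$, which does not depend on the sign of $\omega$. Extend $\zeta_x$ by zero on $(E^s_x)^\perp$. Then $\zeta$ is a continuous $1$-form on $U$.

We have $f^*\omega=\pm J\omega$, where $J(x)=|\det B_1(x)|$ is a smooth positive function of $(x,\Pi(x))$. Applying $i_vd$ to this identity gives
\[
\zeta_x=\zeta_{fx}\circ Df(x)\Pi(x)-D\log J(x)\circ\Pi(x).
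\]
The last term is a smooth function of $x$, $\Pi(x)$ and $\Xi(x)$, so it is $C^q$ by Step~1. For this equation $\|A_n\|\le C\|S_n\|$. By~\eqref{eq:K} and Lemma~\ref{lem:linear}, $\zeta$ is $C^q$.

\smallskip\noindent\emph{Step 3: construction of $H$.}
Let $\gamma$ be a smooth curve through the given point, transverse to $E^s\oplus\R G$. The surface $\Gamma=\{X_\tau\gamma(\xi)\}$, with $\tau$ and $\xi$ small, is transverse to $E^s$. Using the chart~\eqref{eq:chart}, extend $\tau$ and $\xi$ to $C^q$ functions $T$ and $H$ that are constant on stable leaves. The flow maps leaves to leaves, so $dT(G)=1$ and $dH(G)=0$. Also $dT\wedge dH=\rho\,\omega$ for a continuous nonvanishing function $\rho$. Contracting with $G$ gives
\begin{equation}\label{eq:dH}
dH=\rho\,i_G\omega .
\end{equation}

It remains to show that $\rho$ is $C^q$. On $\Gamma$ we have $\rho=1/\omega(\partial_\tau,\partial_\xi)$, which is $C^q$. The flows $\phi^i_t$ preserve $T$ and $H$, and hence preserve $\rho\,\omega$. The Lie derivative of $\omega$ along $V_i$ is $i_{V_i}d\omega=\zeta(V_i)\omega$. Therefore
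\[
\rho(\phi^i_ty)=\rho(y)\exp\Bigl(-\int_0^t\zeta(V_i)(\phi^i_sy)\,ds\Bigr).
\]
Applying this for $i=d_s,\dots,1$ and using Step~2, we see that $\rho\circ\Psi$ is $C^q$. So $\rho$ is $C^q$, and by~\eqref{eq:dH}, $H$ is $C^{q+1}$.
\end{proof}

\begin{remark}\label{rmk:section}
Let $\Sigma$ be a smooth cross-section to the flow on which $G\notin E^s$. This condition holds near $\Sigma\cap\Lambda$. The stable foliation of the Poincar\'e map $R$ is the trace on $\Sigma$ of the weak stable foliation. Since $dH(G)=0$, the restriction $H|\Sigma$ is a submersion, so this foliation is $C^{q+1}$. The one-dimensional quotient map is given locally by $H\circ R\circ\gamma$, where $\gamma$ is a smooth curve in $\Sigma$ transverse to the leaves. Hence it is $C^{q+1}$ on each branch.
\end{remark}

\section{The Lorenz equations}\label{sec:lorenz}

In this section, we show that for~\eqref{eq:lorenz} the only restriction on admissible exponents comes from the origin. Let $\sigma,b>0$ and $r>1$. The eigenvalues at the origin are $-b$ and
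\[
\lambda_\pm=F_\pm(4\sigma r),\qquad\text{where}\quad
F_\pm(h)=\tfrac12\bigl(-(\sigma+1)\pm\sqrt{(\sigma-1)^2+h}\,\bigr).
\]

\subsection{Lyapunov exponents}

The next proposition is close to the estimates in~\cite{LKKK}, and its proof uses averaging identities of the kind found in~\cite{Goluskin}. We give the details since we need all the parameters stated.

\begin{proposition}\label{prop:LE}
Suppose that $b\le4$ or $b\le\min\{2\sigma,r\}$. Let $m$ be a compactly supported ergodic invariant probability measure for~\eqref{eq:lorenz}. Then $\chi_3(m)\le\lambda_+$ if $b\ge1$, and $\chi_1(m)\ge\lambda_-$ if $b\le1$.
\end{proposition}

\begin{proof}
Write $\av{\cdot}$ for integration against $m$. The time derivative of any polynomial has average zero. Applying this to $x^2$, $z$ and $y^2+(z-r)^2$ gives
\begin{equation}\label{eq:averages}
\av{xy}=\av{x^2}=b\av z,\qquad \av{y^2}+b\av{z^2}=br\av z .
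\end{equation}
In particular, $\av z\ge0$. We claim that
\begin{equation}\label{eq:key}
\av{y^2+z^2}\le4r\av z .
\end{equation}
By~\eqref{eq:averages}, $\av{y^2+z^2}\le\max\{1,b\}\,r\av z$. This proves the claim for $b\le4$.

Suppose that $b\le\min\{2\sigma,r\}$. Since
\[
\tfrac{d}{dt}(2\sigma z-x^2)=-b(2\sigma z-x^2)+(2\sigma-b)x^2,
\]
we have $x^2\le2\sigma z$ on the support of $m$. Multiply the equation $\ddot x+(\sigma+1)\dot x=\sigma(r-1-z)x$ by $\dot x$ and average. Using $\av{x^3y}=\av{x^4}$, we obtain
\[
(\sigma+1)\av{\dot x^2}=\tfrac\sigma2\av{x^2\dot z}=\tfrac\sigma2\av{x^4-bx^2z}\le2\sigma^3\av{z^2}.
\]
Hence $\av{y^2}-\av{x^2}=\av{(y-x)^2}\le2\av{z^2}$. By~\eqref{eq:averages}, $\av{z^2}\le r\av z$. So
\[
\av{y^2+z^2}\le\av{x^2}+3\av{z^2}\le(b+3r)\av z,
\]
and the claim follows.

Let $v$ solve the variational equation and set $w=(\sqrt{r/\sigma}\,v_1,v_2,v_3)$. Then
\[
\tfrac12\tfrac d{dt}|w|^2=-\sigma w_1^2-w_2^2-bw_3^2+\sqrt{\sigma/r}\;w_1\{(2r-z)w_2+yw_3\}.
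\]
With $b$ replaced by $1$, this quadratic form has extreme eigenvalues $F_\pm(h)$, where $h=(\sigma/r)\{(2r-z)^2+y^2\}$. Therefore $\chi_3\le\av{F_+(h)}$ if $b\ge1$, and $\chi_1\ge\av{F_-(h)}$ if $b\le1$. By~\eqref{eq:key}, $\av h\le4\sigma r$. Since $F_+$ is increasing and concave, and $F_-$ is decreasing and convex, the result follows from Jensen's inequality.
\end{proof}

\subsection{Smoothness of the foliations}

Let $\Lambda$ be a singular hyperbolic attracting set for~\eqref{eq:lorenz} whose only equilibrium is the origin. At the origin, domination gives $\lambda_1<\lambda_2$ and sectional expansion gives $\lambda_2+\lambda_3>0$. Since $\lambda_-+\lambda_+=-(\sigma+1)<0$, we must have
\[
\lambda_1=\lambda_-,\qquad\lambda_2=-b,\qquad\lambda_3=\lambda_+>b.
\]
Define
\[
q_*=\frac{\lambda_2-\lambda_1}{\lambda_3}=1+\frac{\sigma+1-b}{\lambda_3}.
\]

\begin{theorem}\label{thm:lorenz}
Let $\sigma,b>0$, $r>1$, and let $\Lambda$ be a singular hyperbolic attracting set for~\eqref{eq:lorenz} whose only equilibrium is the origin. Then $E^s$ is $C^q$ for every non-integer $q\in(0,q_*]$. If moreover $q>1$, then the stable foliation is $C^q$ and the weak stable foliation is $C^{q+1}$.
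\end{theorem}

\begin{proof}
By Theorems~\ref{thm:strong} and~\ref{thm:weak}, it suffices to show that every $q\in(0,q_*]$ is admissible. Definition~\ref{def:adm}(b) holds because the eigenvalues are distinct. For the Dirac measure at the origin, $\lambda_1+q\lambda_3\le-b<0$.

For any other ergodic measure, the flow direction has exponent zero. Since $\chi_1<0$ and $\chi_2+\chi_3>0$, we have $\chi_2=0<\chi_3$. The divergence of $G$ is $-(\sigma+1+b)$, so
\[
\chi_1+q\chi_3=(q-1)\chi_3-(\sigma+1+b).
\]
This is negative if $q\le1$. Suppose that $q>1$, so that $b<\sigma+1$. Then either $b\le4$ or $b<2\sigma$. Also $\sigma(r-1)=\lambda_3(\lambda_3+\sigma+1)>\sigma b$, so $b<r$. Hence Proposition~\ref{prop:LE} applies. It gives $\chi_3\le\lambda_3$ directly if $b\ge1$. If $b\le1$, it gives
\[
\chi_3=-(\sigma+1+b)-\chi_1\le\lambda_3-b.
\]
In both cases,
\[
\chi_1+q\chi_3\le(q_*-1)\lambda_3-(\sigma+1+b)=-2b<0. \qedhere
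\]
\end{proof}

From now on, $G_0$ is the classical Lorenz vector field and $U$ is a small trapping region for the classical attractor. Let $\cU$ be the set of $C^\infty$ vector fields that are sufficiently $C^1$-close to $G_0$ on $U$. Singular hyperbolicity is a $C^1$-open condition, and the bundle $E^s$ over $U$ depends continuously on $G$, as it is determined by invariant cones. So each $G\in\cU$ has a singular hyperbolic attracting set in $U$, with a single equilibrium. Let $q(G)=(\lambda_2-\lambda_1)/\lambda_3\in(1,2)$ be the ratio at that equilibrium. Then $q(G_0)=q_*=1.7045\ldots$

\begin{corollary}\label{cor:classical}
For every $G\in\cU$, and in particular for $G_0$, the stable bundle and the stable foliation are $C^{q(G)}$. The weak stable foliation and the stable foliation for the Poincar\'e map are $C^{q(G)+1}$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:lorenz} shows that $\chi_1+q_*\chi_3\le-b$ and $\chi_3\le\lambda_3$ for all ergodic measures of $G_0$ in $U$. So Definition~\ref{def:adm}(a) holds for $G_0$ with some $q'>q_*$. By Lemma~\ref{lem:decay}, there is $T>0$ such that $\|S_T\|\,\|DX_T\|^{q'}<1$ on $U$. This inequality persists for $G\in\cU$, and we can arrange that $q(G)<q'$. Since $\chi_3>0$, it follows that $q(G)$ is admissible for $G$. Now apply Theorems~\ref{thm:strong} and~\ref{thm:weak} and Remark~\ref{rmk:section}.
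\end{proof}

\section{Optimality}\label{sec:sharp}

In this section, we prove that the exponents in Corollary~\ref{cor:classical} cannot be raised. We shrink $\cU$ once more below.

\begin{theorem}\label{thm:sharp}
There is a subset $\cO\subset\cU$, open and dense in the $C^\infty$ topology, with the following property. If $G\in\cO$ and $q'>q(G)$, then in every neighborhood of the equilibrium the stable bundle and the stable foliation fail to be $C^{q'}$, and the weak stable foliation fails to be $C^{q'+1}$.

Moreover, there is a smooth vector field $Y$, vanishing near the origin, such that $G_0+\eta Y\in\cO$ for all sufficiently small $\eta\ne0$.
\end{theorem}

\subsection{The obstruction}

By Sternberg's theorem~\cite{Sternberg}, a smooth vector field is $C^4$ linearizable at a hyperbolic equilibrium if there is no relation $\lambda_i=\sum_jn_j\lambda_j$ with integers $n_j\ge0$ and $2\le\sum_j n_j\le N$. Here $N$ depends only on upper and lower bounds for the $|\Re\lambda_j|$.

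For $G_0$ there are no such relations of any order. Indeed, $\lambda_{1,3}=\frac12(-11\mp\sqrt{1201})$ and $\lambda_2=-\frac83$. Comparing irrational parts gives $n_3-n_1=-1,0,1$ for $i=1,2,3$ respectively. The relation then reads
\[
11n_3+\tfrac83n_2=0,\qquad 11n_1+\tfrac83n_2=\tfrac83,\qquad 11n_1+\tfrac83n_2=0
\]
respectively, and each of these forces $\sum_j n_j=1$.

Hence, after shrinking $\cU$, each $G\in\cU$ has $C^4$ coordinates $(u,s,w)\in[-1,1]^3$ near the equilibrium in which
\[
G=\lambda_3u\,\partial_u+\lambda_1s\,\partial_s+\lambda_2w\,\partial_w .
\]
Choose the sign of $u$ so that $x$ increases with $u$ along the unstable manifold. We refer to the orbit of $(1,0,0)$ as \emph{the separatrix}. After rescaling the coordinates, $E^s$ is spanned on the cube by $\partial_s+a\,\partial_u+c\,\partial_w$, where $a$ and $c$ are continuous. Define
\[
\kappa=c(1,0,0),\qquad \cO=\{G\in\cU:\kappa\neq0\}.
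\]
The proof of Lemma~\ref{lem:open} shows that $\cO$ does not depend on the choice of coordinates.

\begin{lemma}\label{lem:obstruction}
Every $G\in\cO$ has the property stated in Theorem~\ref{thm:sharp}.
\end{lemma}

\begin{proof}
Let $\alpha=-\lambda_2/\lambda_3$ and $\beta=-\lambda_1/\lambda_3$, so that $q=q(G)=\beta-\alpha$. We may suppose that $q<q'<2$. Flowing from a point with $u>0$ to the face $\{u=1\}$ and using invariance of $E^s$, we get
\[
a(u,s,w)=u^{1+\beta}a(1,su^\beta,wu^\alpha),\qquad c(u,s,w)=u^q\,c(1,su^\beta,wu^\alpha).
\]
Thus, as $u\to0^+$ and uniformly in $(s,w)$,
\begin{equation}\label{eq:asym}
a=O(u^{1+\beta}),\qquad c=(\kappa+o(1))u^q .
\end{equation}
By Taylor's theorem, a function of the form $(\text{const}+o(1))u^q$ with nonzero constant is not $C^{q'}$ at $0$. So $E^s$ is not $C^{q'}$.

The stable leaves solve $du/ds=a$, $dw/ds=c$. Fix $s_1>0$ small. By~\eqref{eq:asym}, the leaf through $(u,0,0)$ meets $\{s=s_1\}$ at a point with $w=(\kappa s_1+o(1))u^q$. Hence the holonomy from $\{s=0\}$ to $\{s=s_1\}$ is not $C^{q'}$, and neither is the foliation.

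Finally, fix $w_0>0$ small. The trace of the weak stable foliation on the cross-section $\{w=w_0\}$ is tangent to $\partial_s+a\,\partial_u+c\,\partial_w-(c/\lambda_2w_0)G$. Since $\beta>q$, its leaves solve
\[
\frac{du}{ds}=\frac{a+cu/(\alpha w_0)}{1-\beta cs/(\alpha w_0)}=\Bigl(\frac{\kappa}{\alpha w_0}+o(1)\Bigr)u^{1+q}.
\]
The holonomy from $\{s=0\}$ to $\{s=s_1\}$ in this cross-section is therefore
\[
u\mapsto u+\Bigl(\frac{\kappa s_1}{\alpha w_0}+o(1)\Bigr)u^{1+q},
\]
which is not $C^{q'+1}$ at $0$.
\end{proof}

\subsection{Genericity}

Consider the normal bundle of the unstable manifold of the equilibrium. Along the separatrix it has two invariant line fields. One is the image $\bar E^s$ of $E^s$. The other, denoted by $\ell$, is spanned by $\partial_s$ inside the cube and is continued by the flow. We have $\kappa=0$ if and only if $\bar E^s=\ell$ at one, and hence every, point of the separatrix.

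\begin{lemma}\label{lem:open}
The set $\cO$ is open in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
The local unstable manifold and the bundle $E^s$ depend continuously on $G$, so it suffices to show that $\ell$ does. Parametrize the local unstable manifold by the coordinate $\xi$ along the unstable eigenvector. Use the two stable eigenvectors as a frame for its normal bundle. The slope $\mu$ of a line in this bundle, measured from the strong stable direction, evolves by
\[
\dot\xi=\lambda_3\xi+O(\xi^2),\qquad\dot\mu=R_0(\xi)+R_1(\xi)\mu+R_2(\xi)\mu^2 .
\]
The coefficients are smooth, with $R_0(0)=0$ and $R_1(0)=\lambda_2-\lambda_1=q\lambda_3$.

Since $q\notin\{1,2\}$, there is a unique polynomial $P(\xi)=\mu_1\xi+\mu_2\xi^2$ such that $\mu=P(\xi)$ solves this system up to $O(\xi^3)$. The substitution $\mu=P(\xi)+\xi^2\nu$ produces a smooth planar vector field
\[
\dot\xi=\lambda_3\xi+O(\xi^2),\qquad\dot\nu=(q-2)\lambda_3\nu+O(\xi),
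\]
which has a hyperbolic saddle at the origin. The line field $\ell$ is invariant and $C^3$, so its slope is $P(\xi)+O(\xi^3)$. It therefore corresponds to the local unstable manifold of this saddle. This description does not involve the linearizing coordinates, and all the objects in it depend continuously on $G$.
\end{proof}

\begin{lemma}\label{lem:dense}
For each $G\in\cU$ there is a smooth vector field $Y$, vanishing near the equilibrium, such that $G+\eta Y\in\cO$ for all sufficiently small $\eta\neq0$.
\end{lemma}

\begin{proof}
If $G\in\cO$, take $Y=0$. Suppose that $\kappa=0$. Primes will denote objects associated with a vector field $G'$ that is $C^1$-close to $G$. We first show that there are constants $C,\eps>0$, depending only on $G$, such that for $x\in U$,
\begin{equation}\label{eq:lip}
|\Pi'(x)-\Pi(x)|\le Ce^{-\eps T}\|G'-G\|_{C^1}
\end{equation}
whenever $X_tx\notin\operatorname{supp}(G'-G)$ for $0\le t\le T$.

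Define $\Phi$ and $M$ as in Section~\ref{sec:critical}, but with $f=X_n$, where $n$ is so large that $\|M\|\le\frac14$. For $G'$ close to $G$,
\[
|\Phi(x,\Pi'(f'x))-\Phi(x,\Pi(fx))|\le\tfrac12|\Pi'(f'x)-\Pi(fx)|.
\]
The differences $f'-f$ on $U$ and $\Phi'-\Phi$ on $U\times\cG$ are $O(\|G'-G\|_{C^1})$. Also $\Pi$ is Lipschitz, by Corollary~\ref{cor:classical}. So~\eqref{eq:inv} gives
\[
|\Pi'-\Pi|(x)\le\tfrac12|\Pi'-\Pi|(f'x)+C\|G'-G\|_{C^1}.
\]
Hence $\sup_U|\Pi'-\Pi|\le C\|G'-G\|_{C^1}$. The last term in the display is absent if the orbit of $x$ avoids $\operatorname{supp}(G'-G)$ up to time $n$. Iterating gives~\eqref{eq:lip}.

Next, take a smooth flow box with coordinates $(\tau,\xi_1,\xi_2)$, $0\le\tau\le\tau_0$, in which $G=\partial_\tau$ and $\{\xi=0\}$ is an arc of the separatrix. Let this arc run from $x_0$ to $x_1$. Choose a smooth function $\varphi$, supported in $(0,\tau_0)$, with $\int\varphi=1$. Choose also a smooth compactly supported function $\vartheta$ on $\R^2$ that equals $1$ near $0$. For $\rho>0$ small, set
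\[
Y=\varphi(\tau)\,\vartheta(\xi/\rho)\,(\xi_1\partial_{\xi_2}-\xi_2\partial_{\xi_1}),\qquad G'=G+\eta Y .
\]
The norm $\|Y\|_{C^1}$ is bounded independently of $\rho$. As $\rho\to0$, the support of $Y$ shrinks to a compact subset of the open arc. The separatrix is not periodic. So, given $T>0$, we can choose $\rho$ such that $\operatorname{supp}Y$ avoids the equilibrium, the backward orbit of $x_0$, and $\{X_tx_1:0\le t\le T\}$.

The separatrix of $G'$ then agrees with that of $G$ up to $x_1$, and $\ell'(x_0)=\ell(x_0)$. By the choice of $Y$, the line $\ell'(x_1)$ is obtained from $\ell(x_1)=\bar E^s(x_1)$ by a rotation through the angle $\eta$ in the $\xi$-plane. On the other hand, by~\eqref{eq:lip}, the line $\bar E^s(x_1)$ moves through an angle of at most $Ce^{-\eps T}|\eta|$, where $C$ is independent of $\rho$. Fix $T$ with $Ce^{-\eps T}\le\frac12$, and then fix $\rho$. For all small $\eta\ne0$, the two line fields for $G'$ differ at $x_1$, so $G'\in\cO$.
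\end{proof}

Theorem~\ref{thm:sharp} follows from Lemmas~\ref{lem:obstruction}, \ref{lem:open} and~\ref{lem:dense}.

\begin{remark}
Since $q(G_0+\eta Y)=q_*$, the exponents $q_*$ and $q_*+1$ are exact for these perturbations. In particular, for every $G\in\cO$ the stable foliation for the flow is not $C^2$, whereas for every $G\in\cU$ the stable foliation for the Poincar\'e map is $C^2$.

For $G_0$ itself, exactness would follow from $\kappa\neq0$. To prove this, it is enough to show that $\ell$ enters the unstable cone field of~\cite{Tucker} at some return of the separatrix to the cross-section. This is a finite computation, but we have not carried it out.
\end{remark}

\end{document}
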